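\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools, amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Bes}{\mathcal B}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Dir}{Dir}
\renewcommand{\d}{\mathop{}\!\mathrm{d}}

\title{Multiple SLE partition functions and their application to the $\beta$-addition of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $\beta$-addition and $\beta$-multiplication of spectra. They extend the sum and the product of independent invariant random matrices from $\beta=1,2,4$ to all $\beta>0$, and are conjectured to be given by probability measures. We prove this for every $\beta>0$ and every matrix size, when one spectrum is arbitrary and the other is near-rectangular, that is, constant apart from its largest and smallest entry. The measure is the eigenvalue law of an explicit real random matrix. The main difficulty is the range $0<\beta<1$, where the natural construction involves Dirichlet weights with negative parameters. After integrating out the auxiliary variables, we obtain the partition function of a multiple Schramm--Loewner evolution with $\kappa=8/(3-\beta)$, which is positive throughout this range. The conjecture for two general spectra remains open.
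\end{abstract}

\section{Introduction}

The spectrum of a sum of two matrices in random relative position is one of the basic objects of random matrix theory. For real, complex and quaternionic matrices with spectra $a,b\in\R^N$, its law $\mu_{a,b}$ is characterized by the \emph{product formula}
\begin{equation}\label{product}
\Bes_a(\xi)\,\Bes_b(\xi)=\int \Bes_c(\xi)\d\mu_{a,b}(c),\qquad \xi\in\C^N,
\end{equation}
where $\Bes$ is the multivariate Bessel function with $\beta=1,2,4$, respectively. These functions exist for every $\beta>0$, and \eqref{product} then serves as the definition of \emph{$\beta$-addition} \cite{BCG2022,GM2020,PX2026}. Normalized Jack polynomials lead to \emph{$\beta$-multiplication} in the same way. A priori, however, $\mu_{a,b}$ is only a distribution.

The \emph{positivity conjecture} asserts that $\mu_{a,b}$ is always a probability measure. It is the type $A$ case of a conjecture of R\"osler in Dunkl theory \cite{Roesler2003}, see also \cite{BCG2022,GM2020}. It is also the continuous counterpart of Stanley's conjecture on the structure constants of Jack polynomials \cite{Stanley1989}, for which we refer to the recent work \cite{Mickler2026}. Beyond $\beta=1,2,4$, positivity is classical for $N=2$. It is known if $b$ has rank one, where the Dixon--Anderson integral provides a density \cite{FR2005,KMS2003}, and in the limit $\beta\to\infty$, where one obtains the finite free convolution \cite{GM2020}. For $N=3$, the density is intricate already when $\beta=1$, see \cite{CZ2019}.

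In this work, we prove the conjecture for all $N$, all $\beta>0$ and all $a$, provided that $b$ is \emph{near-rectangular} in the terminology of \cite{PR2022}, i.e.,
\begin{equation}\label{near-rect}
b_1\ \ge\ b_2=\dots=b_{N-1}\ \ge\ b_N,
\end{equation}
see Theorem \ref{thm:main}. After a shift, these are the spectra of all matrices with at most one positive and one negative eigenvalue. For $N=3$, condition \eqref{near-rect} is no restriction. We do not settle the conjecture for general $b$.

The passage from rank one to rank two brings a new obstacle. A rank-one perturbation only involves the moduli of the entries of a vector, and these have Dirichlet laws with parameter $\beta/2$. In rank two, relative phases matter, and one has to separate the real part of an entry from its $\beta-1$ imaginary parts. This device is familiar from Edelman's ghosts and shadows \cite{Edelman2010}, and from the arrow matrices of \cite{DEKV2013}. It produces Dirichlet parameters $(\beta-1)/2$, which are \emph{negative} for $\beta<1$.

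We overcome this by keeping only a suitable marginal of the resulting signed law, namely the law of the $2N-2$ real zeros of a discriminant. Its density is an explicit positive factor times a Coulomb gas integral of Dotsenko--Fateev type \cite{DF1984,Dubedat2006}, with parameter
\begin{equation}\label{kappa}
\kappa=\frac{8}{3-\beta}\qquad\text{and loop weight}\qquad -2\cos\frac{4\pi}{\kappa}=2\sin\frac{\pi\beta}{2}.
\end{equation}
For $0<\beta<1$ the integral diverges. Yet its analytic continuation is a positive combination of the pure partition functions of multiple Schramm--Loewner evolutions (SLE) \cite{FLPW2024,FK2015,KP2016,PW2019}, since the loop weight is positive. The known bounds for these functions further allow us to exclude singular terms at colliding zeros. Thus the marginal is a probability measure for every $\beta>0$, see Theorem \ref{thm:positivity}.

\paragraph{Outline of the paper.}
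Section \ref{sec:background} recalls the required facts on Jack polynomials and Bessel functions. In Section \ref{sec:gas}, we introduce the law of the zeros and prove its positivity. Section \ref{sec:model} builds a real random matrix from these zeros and shows that it satisfies the product formula for Jack polynomials. In Section \ref{sec:main}, we deduce the positivity of $\beta$-addition and $\beta$-multiplication. Two auxiliary proofs are given in Appendix \ref{sec:appendix}.

\section{Jack polynomials and rank-one perturbations}\label{sec:background}

Throughout, we fix $N\ge3$ and write $n\coloneqq N-1$ and $\theta\coloneqq\beta/2$.
\\[1ex]
\textbf{The Jack polynomials} $P_\lambda(\cdot\,;\theta)$ in $N$ variables are indexed by partitions $\lambda$ with at most $N$ parts, see \cite[Section VI.10]{Macdonald1995}, where $\alpha=1/\theta$. They form a basis of the symmetric polynomials. We use the normalization
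\[
\Omega_\lambda(c)\coloneqq P_\lambda(c;\theta)/P_\lambda(1,\dots,1;\theta).
\]
The coefficients of $\Omega_\lambda$ are rational functions of $\theta$ without poles in $(0,\infty)$.
\\[1ex]
\textbf{The multivariate Bessel function} $\Bes_c(\xi)$ is the symmetrized Dunkl kernel of type $A_{N-1}$ with multiplicity $\theta$. It is entire in $(c,\xi)$ and symmetric in $c$. Adding $t$ to all entries of $c$ multiplies it by $e^{t(\xi_1+\dots+\xi_N)}$. By \cite[Section 4]{OO1997}, for $\xi_1\ge\dots\ge\xi_N\ge0$ we have
\begin{equation}\label{bessel-limit}
\Bes_c(\xi)=\lim_{\varepsilon\downarrow0}\Omega_{\lfloor\xi/\varepsilon\rfloor}(1+\varepsilon c_1,\dots,1+\varepsilon c_N),
\end{equation}
locally uniformly in $c$.
\\[1ex]
\textbf{The rank-one product formula} is due to Kuznetsov, Mangazeev and Sklyanin \cite{KMS2003}, see also \cite{FR2005} for its interpretation by random rational functions. In Dirichlet variables, it reads as follows. Let $a\in(0,\infty)^N$, $s>0$ and $w\sim\Dir(\theta,\dots,\theta)$, and define $c$, up to order, by
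\begin{equation}\label{rank-one}
\prod_{i=1}^N\frac{1+c_iz}{1+a_iz}=1+s\sum_{i=1}^Nw_i\frac{a_iz}{1+a_iz}.
\end{equation}
Then $\E[\Omega_\lambda(c)]=\Omega_\lambda(a)\,\Omega_\lambda(1+s,1,\dots,1)$ for all $\lambda$.
\\[1ex]
\textbf{The Dixon--Anderson density} \cite{Anderson1991,Dixon1905} describes the zeros of such functions. If $t_1<\dots<t_m$ and $w\sim\Dir(s_1,\dots,s_m)$, then the zeros $y_1<\dots<y_{m-1}$ of $\sum_iw_i/(z-t_i)$ have the density
\begin{equation}\label{DA}
\frac{\Gamma(s_1+\dots+s_m)}{\Gamma(s_1)\cdots\Gamma(s_m)}\prod_{i<j}(t_j-t_i)^{1-s_i-s_j}\prod_{i<j}(y_j-y_i)\prod_{i,j}|y_j-t_i|^{s_i-1}
\end{equation}
on the set $t_1<y_1<t_2<\dots<y_{m-1}<t_m$, see \cite[Section 4.2]{Forrester2010}.

\paragraph{Notation and conventions.}
We write $\Delta(x)\coloneqq\prod_{i<j}(x_j-x_i)$. For a square matrix $X$, we denote by $\spec X$ its eigenvalues with multiplicities, and set $\Omega_\lambda(X)\coloneqq\Omega_\lambda(\spec X)$. Note that $\Omega_\lambda(c)$ is a polynomial in the coefficients of $\prod_i(1+c_iz)$. Spaces of matrices carry the Frobenius norm.

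\section{An interlacing Coulomb gas}\label{sec:gas}

In this section, we construct the probability measure on which our matrix model is based. Subsection \ref{subsec:large} treats $\beta>1$ by elementary means, and Subsection \ref{subsec:small} extends the construction to all $\beta>0$.

Fix nodes $d_1<\dots<d_N$, and let
\[
\mathcal X\coloneqq\{x\in\R^{2n}: d_j<x_{2j-1}<x_{2j}<d_{j+1}\text{ for }j=1,\dots,n\}.
\]
We associate with $d$ and $x$ the monic polynomials
\[
D(z)\coloneqq\prod_{i=1}^N(z-d_i),\qquad Q_x(z)\coloneqq\prod_{l=1}^{2n}(z-x_l).
\]
For $\operatorname{Re}\theta>\frac12$, define the \emph{Coulomb gas integral}
\begin{equation}\label{coulomb}
J_\theta(x)\coloneqq\frac1{\Gamma(\theta-\frac12)^n}\int_{x_1}^{x_2}\!\!\d y_1\cdots\int_{x_{2n-1}}^{x_{2n}}\!\!\d y_n\;\Delta(y)^{3-2\theta}\prod_{j=1}^n|Q_x(y_j)|^{\theta-\frac32}
\end{equation}
and the function
\begin{equation}\label{density}
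\rho_\theta(x)\coloneqq\frac{\Gamma(N\theta)\,\Gamma(n\theta+\frac12)}{\pi^{N/2}\,\Gamma(\theta)^N}\,\Delta(d)^{1-2\theta}\,\Delta(x)\,J_\theta(x)\prod_{l=1}^{2n}|D(x_l)|^{-\frac12},\qquad x\in\mathcal X.
\end{equation}

\subsection{Dirichlet representation for \texorpdfstring{$\beta>1$}{beta>1}}\label{subsec:large}

For $\theta>\frac12$, the function $\rho_\theta$ arises from two consecutive applications of \eqref{DA}.

\begin{proposition}[Two-step representation]\label{prop:two-step}
Let $\theta>\frac12$. Let $w\sim\Dir(\theta,\dots,\theta)$, and let $y_1<\dots<y_n$ be the zeros of $\sum_iw_i/(z-d_i)$. Independently, let
\[
(\alpha_1,\dots,\alpha_N,\gamma_1,\dots,\gamma_n)\sim\Dir\big(\tfrac12,\dots,\tfrac12,\theta-\tfrac12,\dots,\theta-\tfrac12\big).
\]
\begin{itemize}
\item[\rm i)] The equation
\begin{equation}\label{two-step}
\frac{Q_x(z)}{D(z)^2}=\Big(\sum_{i=1}^N\frac{w_i}{z-d_i}\Big)\Big(\sum_{i=1}^N\frac{\alpha_i}{z-d_i}+\sum_{j=1}^n\frac{\gamma_j}{z-y_j}\Big)
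\end{equation}
defines a random point $x\in\mathcal X$ with density $\rho_\theta$.
\item[\rm ii)] For every symmetric polynomial $F$, the moment $m_F(\theta,d)\coloneqq\int_{\mathcal X}F\rho_\theta\d x$ is a polynomial in $d$. Its coefficients are rational functions of $\theta$ without poles in $(0,\infty)$.
\end{itemize}
\end{proposition}

\begin{proof}
i) The first factor in \eqref{two-step} equals $\prod_j(z-y_j)/D(z)$. Hence $x$ consists of the zeros of the second factor, and these interlace with $d_1<y_1<d_2<\dots<y_n<d_N$. By \eqref{DA}, the density of $y$ is
\[
\frac{\Gamma(N\theta)}{\Gamma(\theta)^N}\,\Delta(d)^{1-2\theta}\Delta(y)\prod_j|D(y_j)|^{\theta-1},
\]
and the conditional density of $x$ given $y$ is
\[
\frac{\Gamma(n\theta+\frac12)}{\pi^{N/2}\,\Gamma(\theta-\frac12)^n}\,\Delta(y)^{2-2\theta}\prod_j|D(y_j)|^{1-\theta}\;\Delta(x)\prod_l|D(x_l)|^{-\frac12}\prod_j|Q_x(y_j)|^{\theta-\frac32}.
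\]
In the product, the factors $|D(y_j)|$ cancel. Integrating over $y$ gives \eqref{density}.

ii) The function $F(x)$ is a polynomial in the coefficients of $Q_x$, and thus a polynomial in $(\alpha,\gamma,d,y)$. Its expectation over $(\alpha,\gamma)$ is a polynomial in $(d,y)$ which is symmetric in $y$. Since $\prod_j(z-y_j)=\sum_iw_iD(z)/(z-d_i)$, this is a polynomial in $(d,w)$. Finally, the mixed moments of the two Dirichlet vectors are polynomials in $\theta$ divided by the rising factorials $(n\theta+\frac12)_k$ and $(N\theta)_k$, respectively.
\end{proof}

From now on, $m_F(\theta,d)$ denotes this rational function of $\theta$, also for $\theta\le\frac12$.

\subsection{Continuation to \texorpdfstring{$\beta\le1$}{beta<=1} and multiple SLE}\label{subsec:small}

For $\theta<\frac12$, the weights $\gamma_j$ do not exist, and the integral \eqref{coulomb} diverges. It can be continued by the integration by parts which underlies Weinstein's recursion for the Euler--Poisson--Darboux equation \cite{Weinstein1954}. The details are given in Appendix \ref{sec:appendix}.

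\begin{lemma}[Analytic continuation]\label{lem:continuation}
For every $x\in\mathcal X$, the function $\theta\mapsto J_\theta(x)$ extends holomorphically to $\operatorname{Re}\theta>-\frac12$. With $\delta(x)\coloneqq\min_l(x_{l+1}-x_l)$, there are constants $C,L>0$ such that
\begin{equation}\label{rough-bound}
|J_\theta(x)|\le C\,\delta(x)^{-L}\qquad\text{for all }x\in\mathcal X,\ |\theta-\tfrac12|\le\tfrac34.
\end{equation}
\end{lemma}

Hence \eqref{density} defines $\rho_\theta$ for all $\theta>0$. To determine its sign, we use the \emph{pure partition functions} $\mathcal Z_\sigma$ of multiple $\mathrm{SLE}_\kappa$. They are indexed by the set $\mathrm{LP}_n$ of non-crossing pairings $\sigma$ of $\{1,\dots,2n\}$. We only need the two known facts collected in the next theorem. Part i) is \cite[Theorem 1.1]{PW2019}. Part ii) is the meander relation of Feng, Liu, Peltola and Wu \cite{FLPW2024}, which builds on the work of Flores and Kleban \cite{FK2015}.

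\begin{theorem}[SLE partition functions \cite{FLPW2024,PW2019}]\label{thm:SLE}
Let $\kappa\in(\frac83,4)$, $\nu\coloneqq-2\cos(4\pi/\kappa)$ and $x_1<\dots<x_{2n}$.
\begin{itemize}
\item[\rm i)] For all $\sigma\in\mathrm{LP}_n$, we have $0<\mathcal Z_\sigma(x)\le\prod_{\{l,m\}\in\sigma}|x_l-x_m|^{1-6/\kappa}$.
\item[\rm ii)] Let $\mathcal F(x)$ be obtained by analytic continuation in $\kappa$, starting from $\kappa\in(4,8)$, of
\[
\Big(\frac{\nu\,\Gamma(2-8/\kappa)}{\Gamma(1-4/\kappa)^2}\Big)^n\Delta(x)^{2/\kappa}\int_{x_1}^{x_2}\!\!\d y_1\cdots\int_{x_{2n-1}}^{x_{2n}}\!\!\d y_n\;\Delta(y)^{8/\kappa}\prod_{j,l}|y_j-x_l|^{-4/\kappa}.
\]
Then $\mathcal F=\sum_{\sigma\in\mathrm{LP}_n}\nu^{\ell(\sigma)}\mathcal Z_\sigma$, where $\ell(\sigma)$ is the number of loops formed by $\sigma$ together with the pairing $\{1,2\},\dots,\{2n-1,2n\}$.
\end{itemize}
\end{theorem}

This yields pointwise positivity of $\rho_\theta$. We also have to show that the continuation of the moments produces no additional terms on the boundary of $\mathcal X$.

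\begin{theorem}[Positivity for all $\beta$]\label{thm:positivity}
For every $\theta>0$, the function $\rho_\theta$ is a probability density on $\mathcal X$, and
\begin{equation}\label{moments}
\int_{\mathcal X}F\rho_\theta\d x=m_F(\theta,d)
\end{equation}
for all symmetric polynomials $F$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:two-step}, it suffices to consider $\theta\in\Theta\coloneqq[\eta,\frac12]$ for a fixed $\eta\in(0,\frac12)$. Constants may depend on $\eta$ and $d$.
\\[1ex]
1. Let $\eta\le\theta<\frac12$ and $\kappa=8/(3-2\theta)\in(\frac83,4)$. Then $1-4/\kappa=\theta-\frac12$ and $\nu=2\sin\pi\theta>0$. The duplication and reflection formulas give
\[
k_\theta\coloneqq\frac{\nu\,\Gamma(2\theta-1)}{\Gamma(\theta-\frac12)}=\frac{2^{2\theta-1}\sqrt\pi}{\Gamma(1-\theta)},
\]
which is positive and bounded away from zero on $\Theta$. By Theorem \ref{thm:SLE} ii), we obtain
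\begin{equation}\label{SLE-expansion}
\Delta(x)J_\theta(x)=k_\theta^{-n}\,\Delta(x)^{1-2/\kappa}\sum_{\sigma\in\mathrm{LP}_n}\nu^{\ell(\sigma)}\mathcal Z_\sigma(x)>0.
\end{equation}
In the term belonging to $\sigma$, we bound all factors of $\Delta(x)^{1-2/\kappa}$ by a constant, except those indexed by pairs in $\sigma$. Since $(1-2/\kappa)+(1-6/\kappa)=2\theta-1$, Theorem \ref{thm:SLE} i) yields
\begin{equation}\label{sharp-bound}
0\le\Delta(x)J_\theta(x)\le C\,G(x),\qquad G(x)\coloneqq\sum_{\sigma\in\mathrm{LP}_n}\ \prod_{\{l,m\}\in\sigma}|x_l-x_m|^{2\eta-1}.
\end{equation}
By continuity, this also holds for $\theta=\frac12$.
\\[1ex]
2. Consider the finite measure $\d\mu\coloneqq\prod_l|D(x_l)|^{-1/2}\d x$ on $\mathcal X$. For $0\le\epsilon<1$, we have
\[
\int_{d_1}^{d_N}\!\!\int_{d_1}^{d_N}|s-t|^{-\epsilon}\,|D(s)D(t)|^{-\frac12}\d s\d t<\infty.
\]
Indeed, only the points $(d_i,d_i)$ need attention. In polar coordinates around them, the radial singularity has exponent $-\epsilon$, and the angular ones have exponents $-\epsilon$ and $-\frac12$. It follows that $\delta^{-\epsilon}\in L^1(\mu)$. Moreover, every variable occurs in exactly one pair of $\sigma$. Hence $G\in L^p(\mu)$ for some $p>1$, namely whenever $p(1-2\eta)<1$. By H\"older's inequality, there is $\omega_0\in(0,1)$ such that
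\begin{equation}\label{majorant}
G\,\delta^{-L\omega_0}\in L^1(\mu).
\end{equation}
3. Let $\mathcal O\coloneqq\{\theta\in\C:|\theta-\frac12|<\frac34\}$. Denote by $\omega(\theta)$ the harmonic measure of the circle $\partial\mathcal O$ in the slit disc $\mathcal O\setminus\Theta$. It extends continuously by $0$ to $\Theta$. For fixed $x$, the function $\Delta(x)J_\theta(x)$ is bounded by $C\delta(x)^{-L}$ on $\overline{\mathcal O}$ due to \eqref{rough-bound}, and by $CG(x)$ on $\Theta$ due to \eqref{sharp-bound}. Enlarging $C$, we may assume that both bounds are at least $1$. The two-constants theorem \cite[Section 4.3]{Ransford1995} gives
\[
|\Delta(x)J_\theta(x)|\le\big(CG(x)\big)^{1-\omega(\theta)}\big(C\delta(x)^{-L}\big)^{\omega(\theta)}\le C^{1+\omega_0}\,G(x)\,\delta(x)^{-L\omega_0}
\]
on the open neighborhood $\{\omega<\omega_0\}$ of $\Theta$. By \eqref{majorant}, the left-hand side of \eqref{moments} is therefore holomorphic on a connected neighborhood of $\Theta$. This neighborhood contains a real interval to the right of $\frac12$, on which \eqref{moments} is known. By the identity theorem, \eqref{moments} holds on $\Theta$. Choosing $F=1$ shows that $\rho_\theta\ge0$ has total mass one.
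\end{proof}

\begin{example}\label{ex:special}
\begin{enumerate}
\item For $\beta=1$, each integration in \eqref{coulomb} concentrates on the two endpoints. Then $Q_x$ is the product of two independent polynomials whose zeros have the density \eqref{DA} with $s_i=\frac12$.
\item For $\beta=\frac13$, we have $\kappa=3$ and $\nu=1$. The sum in \eqref{SLE-expansion} is the Ising partition function \cite{KP2016,PW2019}, so that
\[
\rho_{1/6}(x)\ \propto\ \Delta(x)^{\frac13}\,\operatorname{Pf}\Big(\frac1{x_m-x_l}\Big)_{l,m}\,\prod_l|D(x_l)|^{-\frac12},
\]
where the diagonal entries of the matrix are zero.
\end{enumerate}
\end{example}

\section{A real matrix model for all \texorpdfstring{$\beta$}{beta}}\label{sec:model}

Let $\theta>0$ and $x\sim\rho_\theta$. Let $\varsigma_1,\dots,\varsigma_N$ be uniform signs, independent of each other and of $x$. Define $u,v\in\R^N$ by
\begin{equation}\label{uv}
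u_i\coloneqq\Big(\frac{\prod_{j=1}^n(d_i-x_{2j})}{D'(d_i)}\Big)^{\frac12},\qquad
v_i\coloneqq\varsigma_i\Big(\frac{\prod_{j=1}^n(d_i-x_{2j-1})}{D'(d_i)}\Big)^{\frac12}.
\end{equation}
The radicands are positive by interlacing. Partial fraction decomposition shows that $u$ and $v$ are unit vectors with
\begin{equation}\label{uv-product}
\Big(\sum_i\frac{u_i^2}{z-d_i}\Big)\Big(\sum_i\frac{v_i^2}{z-d_i}\Big)=\frac{Q_x(z)}{D(z)^2}.
\end{equation}
For $r>0$, our matrix model is given by
\begin{equation}\label{matrix-B}
B\coloneqq\frac r2\big(uv^\T+vu^\T\big),\qquad h\coloneqq u^\T v.
\end{equation}
The spectrum of $B$ is $b_h\coloneqq\frac r2(h+1,0,\dots,0,h-1)$. As $r$ and $h$ vary, these are all nonzero spectra \eqref{near-rect} with $b_2=0$.

For the rest of this section, let $0<a_1<\dots<a_N$ and $A\coloneqq\diag(a)$, and choose the nodes $d_i\coloneqq-1/a_i$. We abbreviate
\[
R\coloneqq zA(I+zA)^{-1}=\diag\Big(\frac z{z-d_i}\Big),\qquad \chi_c(z)\coloneqq\prod_{i=1}^N\frac{1+c_iz}{1+a_iz},\quad c\in\C^N.
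\]
For $c=\spec(A(I+B))$, we have $\chi_c=\det(I+BR)$. Evaluating this rank-two determinant with \eqref{uv-product} gives
\begin{equation}\label{char-poly}
\chi_c(z)=\Big(1+\frac{rz}2\sum_i\frac{\tau_i}{z-d_i}\Big)^2-\frac{r^2z^2}4\frac{Q_x(z)}{D(z)^2},
\qquad h=\sum_i\tau_i,
\end{equation}
where
\begin{equation}\label{tau}
\tau_i\coloneqq u_iv_i=\varsigma_i\frac{\sqrt{Q_x(d_i)}}{|D'(d_i)|}.
\end{equation}
We will show that, conditionally on $h$, the spectrum $c$ satisfies the product formula. We first treat integer $\beta$, and then use the rational dependence on $\theta$.

\subsection{A vector model for integer \texorpdfstring{$\beta$}{beta}}\label{subsec:vector}

In this subsection, $\beta\ge2$ is an integer, and the $a_i>0$ need not be distinct. Let $w\sim\Dir(\theta,\dots,\theta)$ and $q\coloneqq(\sqrt{w_i})_i\in\R^N$. Given $q$, let $V\in\R^{N\times\beta}$ be uniform on the unit sphere of the space of matrices whose columns $V^1,\dots,V^\beta$ are orthogonal to $q$. Set
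\[
M\coloneqq\begin{pmatrix}q^\T Rq&q^\T RV^1\\ q^\T RV^1&\tr(V^\T RV)\end{pmatrix},\qquad Z\coloneqq\sum_{k=2}^\beta(q^\T RV^k)^2.
\]
For a real symmetric $2\times2$ matrix $K$, define $c(K)\in\C^N$, up to order, by
\begin{equation}\label{cK}
\chi_{c(K)}=1+\tr(KM)+\det K\,(\det M-Z).
\end{equation}
This is possible since, with the rows $V_i$ of $V$,
\[
\det M-Z=\sum_{i\ne j}R_{ii}R_{jj}\big(q_i^2|V_j|^2-q_iq_j\langle V_i,V_j\rangle\big).
\]
Thus the right-hand side of \eqref{cK}, multiplied by $\prod_i(1+a_iz)$, is a polynomial of degree at most $N$ with constant term $1$.

The following invariance is an instance of the standard symmetry of Wishart laws on the Lorentz cone \cite{FarautKoranyi1994}. We include a proof in Appendix \ref{sec:appendix}.

\begin{lemma}[Rotation invariance]\label{lem:rotation}
For every $O\in\mathrm{SO}(2)$, the spectra $c(K)$ and $c(O^\T KO)$ have the same law.
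\end{lemma}

\begin{proposition}[Product formula for the vector model]\label{prop:vector}
If $K$ has the eigenvalues $k_1,k_2$, then
\begin{equation}\label{vector-formula}
\E[\Omega_\lambda(c(K))]=\Omega_\lambda(a)\,\Omega_\lambda(1+k_1,1+k_2,1,\dots,1)\qquad\text{for all }\lambda.
\end{equation}
\end{proposition}

\begin{proof}
Both sides are polynomials in the entries of $K$. By Lemma \ref{lem:rotation}, they are invariant under conjugation by $\mathrm{SO}(2)$. Their difference is therefore of the form $H(\tr K,\det K)$ with a polynomial $H$. We show that $H=0$ by composing two rank-one perturbations.
\\[1ex]
1. Let $s,t>0$, $S\coloneqq(I+sqq^\T)^{1/2}$ and $X\coloneqq SAS$. Then $\chi_{\spec X}=1+sq^\T Rq$, which is \eqref{rank-one}. Moreover,
\begin{equation}\label{resolvent}
R_X\coloneqq zX(I+zX)^{-1}=S\big(R^{-1}+sqq^\T\big)^{-1}S=S\Big(R-\frac{sRqq^\T R}{1+sq^\T Rq}\Big)S.
\end{equation}
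Let $Y$ be uniform on the unit sphere of $\R^{N\times\beta}$ and independent of $q$. Define $c$ by
\begin{equation}\label{two-rank-one}
\chi_c=(1+sq^\T Rq)\big(1+t\tr(Y^\T R_XY)\big).
\end{equation}
In an orthonormal eigenbasis of $X$, the squared norms of the rows of $Y$ have the law $\Dir(\theta,\dots,\theta)$, independently of $q$. Hence $c$ arises from $\spec X$ by \eqref{rank-one} with parameter $t$, and
\begin{equation}\label{composition}
\E[\Omega_\lambda(c)]=\Omega_\lambda(a)\,\Omega_\lambda(1+s,1,\dots,1)\,\Omega_\lambda(1+t,1,\dots,1).
\end{equation}
2. We can write $Y=\sqrt\zeta\,q\iota^\T+\sqrt{1-\zeta}\,V$, where $\zeta\sim\mathrm{Beta}(\theta,n\theta)$, the vector $\iota$ is uniform on the unit sphere of $\R^\beta$, and $\zeta$, $\iota$, $(q,V)$ are independent. Both \eqref{two-rank-one} and the law of $V$ given $q$ are invariant under right multiplication by $\mathrm O(\beta)$. So we may take $\iota=e_1$. Then
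\[
SY=f_1\,qe_1^\T+f_2V,\qquad f\coloneqq\big(\sqrt{(1+s)\zeta},\,\sqrt{1-\zeta}\,\big)^\T.
\]
Inserting \eqref{resolvent} into \eqref{two-rank-one} yields
\begin{align*}
\chi_c&=(1+sM_{11})(1+tf^\T Mf)-st\big((f^\T Me_1)^2+f_2^2Z\big)\\
&=1+sM_{11}+tf^\T Mf+stf_2^2(\det M-Z).
\end{align*}
In other words, $c=c(K_\zeta)$ for $K_\zeta\coloneqq se_1e_1^\T+tff^\T$. This matrix has trace $s+t+st\zeta$ and determinant $st(1-\zeta)$.
\\[1ex]
3. For $a=(1,\dots,1)$, we have $M=\frac z{1+z}I$ and $Z=0$, so that $c(K)=(1+k_1,1+k_2,1,\dots,1)$. We multiply \eqref{composition} for this special spectrum by $\Omega_\lambda(a)$, and subtract it from \eqref{composition} for the given $a$. This gives
\[
\E\big[H\big(s+t+st\zeta,\ st(1-\zeta)\big)\big]=0\qquad\text{for all }s,t>0.
\]
Suppose that $H\ne0$, and write $H(p_1,p_2)=p_2^m\tilde H(p_1,p_2)$ with $\tilde H(\cdot,0)\not\equiv0$. Dividing by $(st)^m$ and letting $t\to0$, we find $\E[(1-\zeta)^m]\,\tilde H(s,0)=0$ for all $s>0$, a contradiction.
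\end{proof}

\subsection{Conditional product formula}\label{subsec:conditional}

We return to distinct $a_i$ and to the matrix \eqref{matrix-B} with nodes $d_i=-1/a_i$. Let $\pi_\theta$ be the probability measure on $[-1,1]$ with density proportional to $(1-t^2)^{n\theta-1}$.

\begin{theorem}[Conditional product formula]\label{thm:conditional}
Let $\theta>0$ and $r>0$. For every partition $\lambda$ and every continuous function $\varphi$ on $[-1,1]$, we have
\begin{equation}\label{conditional}
\E\big[\varphi(h)\,\Omega_\lambda\big(A(I+B)\big)\big]=\Omega_\lambda(a)\int_{-1}^1\varphi(t)\,\Omega_\lambda(1+b_t)\d\pi_\theta(t).
\end{equation}
In particular, $h$ has the law $\pi_\theta$.
\end{theorem}

\begin{proof}
1. First, let $\beta\ge2$ be an integer. Take $\tilde h\sim\pi_\theta$ independent of $(q,V)$, and set
\[
K\coloneqq\frac r2\begin{pmatrix}2\tilde h&\sqrt{1-\tilde h^2}\\ \sqrt{1-\tilde h^2}&0\end{pmatrix}.
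\]
The eigenvalues of $K$ are $\frac r2(\tilde h\pm1)$. By Proposition \ref{prop:vector}, it suffices to show that $(\tilde h,c(K))$ has the same law as $(h,\spec(A(I+B)))$. To this end, put
\[
g\coloneqq\tilde hq+\sqrt{1-\tilde h^2}\,V^1,\qquad g^k\coloneqq\sqrt{1-\tilde h^2}\,V^k,\quad k=2,\dots,\beta.
\]
The measure $\pi_\theta$ is the law of one coordinate of a uniform unit vector in dimension $n\beta+1$. Hence, given $q$, the tuple $(g,g^2,\dots,g^\beta)$ is uniform on the unit sphere of $\R^N\oplus(q^\perp)^{\beta-1}$. In these variables, \eqref{cK} becomes
\[
\chi_{c(K)}=\Big(1+\frac r2q^\T Rg\Big)^2-\frac{r^2}4(q^\T Rq)\Big(g^\T Rg+\sum_{k=2}^\beta(g^k)^\T\Big(R-\frac{Rqq^\T R}{q^\T Rq}\Big)g^k\Big).
\]
By the Schur complement formula, the innermost matrix acts on $q^\perp$ as $z(z-\Lambda)^{-1}$, where $\Lambda$ is the compression of $\diag(d)$ to $q^\perp$. The eigenvalues of $\Lambda$ are the zeros $y_j$ of $\sum_iw_i/(z-d_i)$. With corresponding unit eigenvectors $\psi_j$, define
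\[
\alpha_i\coloneqq g_i^2,\qquad\gamma_j\coloneqq\sum_{k=2}^\beta(\psi_j^\T g^k)^2.
\]
These weights have the Dirichlet law of Proposition \ref{prop:two-step} and are independent of $w$. The signs of the $g_i$ are uniform, and independent of each other and of $(w,\alpha,\gamma)$. Let $x\sim\rho_\theta$ be given by \eqref{two-step}. Then $\chi_{c(K)}$ and $\tilde h=q^\T g$ take the form \eqref{char-poly} with $\tau_i=q_ig_i$. Comparing the double poles in \eqref{two-step} gives $\tau_i^2=w_i\alpha_i=Q_x(d_i)/D'(d_i)^2$, in agreement with \eqref{tau}. This proves \eqref{conditional} for $2\theta\in\{2,3,\dots\}$.
\\[1ex]
2. Now let $\theta>0$ be arbitrary. By the Weierstrass theorem, we may assume that $\varphi$ is a polynomial. Then the right-hand side of \eqref{conditional} is a rational function of $\theta$ without poles in $(0,\infty)$. For the left-hand side, set $T(z)\coloneqq\sum_i\tau_iD(z)/(z-d_i)$. By \eqref{char-poly},
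\[
\prod_i(1+c_iz)=a_1\cdots a_N\Big(D+rzT+\frac{r^2z^2}4\,\frac{T^2-Q_x}D\Big).
\]
Here $D$ divides $T^2-Q_x$, and the coefficients of the quotient are linear in those of $T^2-Q_x$. Thus $\varphi(h)\Omega_\lambda(c)$ is a polynomial in $\tau$ and in the coefficients of $Q_x$. Averaging over the signs leaves only powers of $\tau_i^2=Q_x(d_i)/D'(d_i)^2$. The result is a symmetric polynomial in $x$ of bounded degree, with coefficients rational in $\theta$ and without poles in $(0,\infty)$. By Theorem \ref{thm:positivity}, the left-hand side of \eqref{conditional} is given by one rational function on the whole of $(0,\infty)$. By the first step, the two rational functions agree at infinitely many points, and hence everywhere. The empty partition gives the last assertion.
\end{proof}

\section{Positivity of \texorpdfstring{$\beta$}{beta}-addition and \texorpdfstring{$\beta$}{beta}-multiplication}\label{sec:main}

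It remains to fix the value of $h$, and to pass from Jack polynomials to Bessel functions.

\begin{theorem}[Positivity for near-rectangular spectra]\label{thm:main}
Let $\beta>0$ and $N\ge3$. Let $a\in\R^N$ be arbitrary, $A\coloneqq\diag(a)$, and let $b\in\R^N$ satisfy \eqref{near-rect}.
\begin{itemize}
\item[\rm i)] There is a random real symmetric matrix $B_+$ with $\spec B_+=b$ almost surely, such that
\[
\Bes_a(\xi)\,\Bes_b(\xi)=\E\big[\Bes_{\spec(A+B_+)}(\xi)\big]\qquad\text{for all }\xi\in\C^N.
\]
\item[\rm ii)] If $a$ and $b$ have positive entries, there is a random real symmetric matrix $B_\times$ with $\spec B_\times=b$ almost surely, such that
\[
\Omega_\lambda(a)\,\Omega_\lambda(b)=\E\big[\Omega_\lambda(AB_\times)\big]\qquad\text{for all }\lambda.
\]
\end{itemize}
Consequently, the $\beta$-sum and the $\beta$-product of $a$ and $b$ are compactly supported probability measures. They are carried by the sets of spectra admitted by the additive and the multiplicative Horn problem, respectively.
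\end{theorem}

\begin{proof}
The probability measures on the real symmetric matrices with spectrum $b$ form a weakly compact set, and the integrands are jointly continuous in $a$ and the matrix. Hence we may assume that $a_1<\dots<a_N$. The case of constant $b$ is trivial.

ii) By homogeneity, we may assume $b_2=1$. Then $b=1+b_{h_0}$ with $r=b_1-b_N$ and some $h_0\in[-1,1]$. Choose continuous functions $\varphi_m\ge0$ with $\int\varphi_m\d\pi_\theta=1$, whose supports shrink to $\{h_0\}$. Weighting the law of $B$ by $\varphi_m(h)$ gives probability measures on a fixed compact set of matrices. Let $B_\times-I$ be distributed according to a weak limit point. Then $\spec B_\times=b$ almost surely, and the claim follows by passing to the limit in \eqref{conditional}.

i) After a shift, we may assume $b_2=0$, so that $b=b_{h_0}$. For small $\varepsilon>0$, apply Theorem \ref{thm:conditional} to $1+\varepsilon a$ and $\varepsilon r$. The corresponding nodes are
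\[
-\frac1{1+\varepsilon a_i}=-1+\varepsilon d_i^\varepsilon,\qquad d_i^\varepsilon\coloneqq\frac{a_i}{1+\varepsilon a_i}.
\]
The density \eqref{density} is translation invariant and homogeneous in $(d,x)$. Hence the law of $(u,v)$ does not change under increasing affine maps of the nodes. If $B^\varepsilon$ and $h^\varepsilon$ denote \eqref{matrix-B} for the nodes $d^\varepsilon$ and the parameter $r$, we obtain
\[
\E\big[\varphi(h^\varepsilon)\,\Omega_\lambda\big(I+\varepsilon(A+B^\varepsilon+\varepsilon AB^\varepsilon)\big)\big]=\Omega_\lambda(1+\varepsilon a)\int_{-1}^1\varphi(t)\,\Omega_\lambda(1+\varepsilon b_t)\d\pi_\theta(t).
\]
The moments \eqref{moments} are continuous in $d$, and symmetric polynomials separate ordered tuples. So the law of $x$ depends weakly continuously on $d$. By \eqref{uv}, the pair $(B^\varepsilon,h^\varepsilon)$ converges in law to the pair $(B,h)$ for the nodes $d=a$. We choose $\lambda=\lfloor\xi/\varepsilon\rfloor$ and let $\varepsilon\to0$. Since all matrices stay bounded, \eqref{bessel-limit} yields
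\begin{equation}\label{conditional-additive}
\E\big[\varphi(h)\,\Bes_{\spec(A+B)}(\xi)\big]=\Bes_a(\xi)\int_{-1}^1\varphi(t)\,\Bes_{b_t}(\xi)\d\pi_\theta(t)
\end{equation}
for $\xi_1\ge\dots\ge\xi_N\ge0$. Both sides are entire, so \eqref{conditional-additive} holds for all $\xi\in\C^N$. We conclude as in part ii).
\end{proof}

\begin{remark}
By \eqref{conditional-additive}, the $\beta$-sum can be sampled as follows, for distinct $a_i$ and almost every $h_0$. Draw $x$ from \eqref{density} with nodes $d=a$, draw the signs, and form the vectors \eqref{uv}. Conditionally on $u^\T v=h_0$, the spectrum of $A+\frac r2(uv^\T+vu^\T)$ has the law $\mu_{a,b_{h_0}}$. The parameter $\beta$ enters only through the factor $J_\theta(x)$.
\end{remark}

\begin{remark}
Our argument needs the two exceptional entries of $b$ to lie on opposite sides of the repeated one. This is the reason why the zeros of $Q_x$ are real, so that Theorem \ref{thm:SLE} applies. For $N\ge4$, it gives no statement on spectra $b_1>b_2>b_3=\dots=b_N$, nor on perturbations of higher rank.
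\end{remark}

\begin{thebibliography}{99}

\bibitem{Anderson1991}
G.~W. Anderson.
A short proof of Selberg's generalized beta formula.
\emph{Forum Math.}, 3:415--417, 1991.

\bibitem{BCG2022}
F.~Benaych-Georges, C.~Cuenca, and V.~Gorin.
Matrix addition and the Dunkl transform at high temperature.
\emph{Comm. Math. Phys.}, 394:735--795, 2022.

\bibitem{CZ2019}
R.~Coquereaux and J.-B. Zuber.
The Horn problem for real symmetric and quaternionic self-dual matrices.
\emph{SIGMA}, 15:029, 2019.

\bibitem{Dixon1905}
A.~L. Dixon.
Generalisations of Legendre's formula $KE'-(K-E)K'=\frac12\pi$.
\emph{Proc. London Math. Soc. (2)}, 3:206--224, 1905.

\bibitem{DF1984}
V.~S. Dotsenko and V.~A. Fateev.
Conformal algebra and multipoint correlation functions in 2D statistical models.
\emph{Nuclear Phys. B}, 240:312--348, 1984.

\bibitem{DEKV2013}
A.~Dubbs, A.~Edelman, P.~Koev, and P.~Venkataramana.
The beta-Wishart ensemble.
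\emph{J. Math. Phys.}, 54:083507, 2013.

\bibitem{Dubedat2006}
J.~Dub\'edat.
Euler integrals for commuting SLEs.
\emph{J. Stat. Phys.}, 123:1183--1218, 2006.

\bibitem{Edelman2010}
A.~Edelman.
The random matrix technique of ghosts and shadows.
\emph{Markov Process. Related Fields}, 16:783--790, 2010.

\bibitem{FarautKoranyi1994}
J.~Faraut and A.~Kor\'anyi.
\emph{Analysis on Symmetric Cones}.
Oxford University Press, 1994.

\bibitem{FLPW2024}
Y.~Feng, M.~Liu, E.~Peltola, and H.~Wu.
Multiple SLEs for $\kappa\in(0,8)$: Coulomb gas integrals and pure partition functions.
arXiv:2406.06522, 2024.

\bibitem{FK2015}
S.~M. Flores and P.~Kleban.
A solution space for a system of null-state partial differential equations: Parts 1--4.
\emph{Comm. Math. Phys.}, 333, 2015.

\bibitem{Forrester2010}
P.~J. Forrester.
\emph{Log-Gases and Random Matrices}.
Princeton University Press, 2010.

\bibitem{FR2005}
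P.~J. Forrester and E.~M. Rains.
Interpretations of some parameter dependent generalizations of classical matrix ensembles.
\emph{Probab. Theory Related Fields}, 131:1--61, 2005.

\bibitem{GM2020}
V.~Gorin and A.~W. Marcus.
Crystallization of random matrix orbits.
\emph{Int. Math. Res. Not.}, 2020(3):883--913, 2020.

\bibitem{KMS2003}
V.~B. Kuznetsov, V.~V. Mangazeev, and E.~K. Sklyanin.
$Q$-operator and factorised separation chain for Jack polynomials.
\emph{Indag. Math.}, 14:451--482, 2003.

\bibitem{KP2016}
K.~Kyt\"ol\"a and E.~Peltola.
Pure partition functions of multiple SLEs.
\emph{Comm. Math. Phys.}, 346:237--292, 2016.

\bibitem{Macdonald1995}
I.~G. Macdonald.
\emph{Symmetric Functions and Hall Polynomials}.
Oxford University Press, second edition, 1995.

\bibitem{Mickler2026}
R.~Mickler.
Hidden structure of Jack Littlewood--Richardson coefficients.
arXiv:2605.10608, 2026.

\bibitem{OO1997}
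A.~Okounkov and G.~Olshanski.
Shifted Jack polynomials, binomial formula, and applications.
\emph{Math. Res. Lett.}, 4:69--78, 1997.

\bibitem{PR2022}
M.~Pelletier and N.~Ressayre.
Some unexpected properties of Littlewood--Richardson coefficients.
\emph{Electron. J. Combin.}, 29, 2022.

\bibitem{PW2019}
E.~Peltola and H.~Wu.
Global and local multiple SLEs for $\kappa\le4$ and connection probabilities for level lines of GFF.
\emph{Comm. Math. Phys.}, 366:469--536, 2019.

\bibitem{PX2026}
L.~Petrov and J.~Xu.
Perturbed beta corners process.
arXiv:2607.27810, 2026.

\bibitem{Ransford1995}
T.~Ransford.
\emph{Potential Theory in the Complex Plane}.
Cambridge University Press, 1995.

\bibitem{Roesler2003}
M.~R\"osler.
A positive radial product formula for the Dunkl kernel.
\emph{Trans. Amer. Math. Soc.}, 355:2413--2438, 2003.

\bibitem{Stanley1989}
R.~P. Stanley.
Some combinatorial properties of Jack symmetric functions.
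\emph{Adv. Math.}, 77:76--115, 1989.

\bibitem{Weinstein1954}
A.~Weinstein.
On the wave equation and the equation of Euler--Poisson.
\emph{Proc. Sympos. Appl. Math.}, 5:137--147, 1954.

\end{thebibliography}

\appendix
\section{Additional Proofs}\label{sec:appendix}

\subsection{Proofs of Section \ref{sec:gas}}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:continuation}}]
Let $\bar x_j$ be the midpoint and $r_j$ the half-length of $[x_{2j-1},x_{2j}]$. Substituting $y_j=\bar x_j+r_js_j$ in \eqref{coulomb}, we obtain
\[
J_\theta(x)=\prod_{j=1}^n\frac{r_j^{2\theta-2}}{\Gamma(\theta-\frac12)}\int_{[-1,1]^n}\Phi(s)\prod_{j=1}^n(1-s_j^2)^{\theta-\frac32}\d s,
\]
where
\[
\Phi(s)\coloneqq\Delta(y)^{3-2\theta}\prod_{j=1}^n\ \prod_{l\notin\{2j-1,2j\}}|y_j-x_l|^{\theta-\frac32}.
\]
For $\phi\in C^1([-1,1])$ and $\operatorname{Re}\theta>\frac12$, integrating the derivative of $s\phi(s)(1-s^2)^{\theta-1/2}$ gives
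\[
(2\theta-1)\int_{-1}^1\phi(s)(1-s^2)^{\theta-\frac32}\d s=\int_{-1}^1\big(2\theta\phi(s)+s\phi'(s)\big)(1-s^2)^{\theta-\frac12}\d s.
\]
Applying this in each variable, we arrive at
\[
J_\theta(x)=\prod_{j=1}^n\frac{r_j^{2\theta-2}}{2\,\Gamma(\theta+\frac12)}\int_{[-1,1]^n}\Big[\prod_{j=1}^n(2\theta+s_j\partial_{s_j})\Phi\Big](s)\prod_{j=1}^n(1-s_j^2)^{\theta-\frac12}\d s.
\]
The right-hand side is holomorphic for $\operatorname{Re}\theta>-\frac12$. The numbers $2r_j$ and all differences occurring in $\Phi$ lie between $\delta(x)$ and $d_N-d_1$. Hence the prefactor and the derivatives of $\Phi$ of order at most $n$ are bounded by a constant times a fixed negative power of $\delta(x)$, uniformly for $|\theta-\frac12|\le\frac34$. On this disc we have $\operatorname{Re}\theta-\frac12\ge-\frac34$, so the remaining integral is bounded, and \eqref{rough-bound} follows.
\end{proof}

\subsection{Proofs of Section \ref{sec:model}}

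\begin{proof}[\textbf{Proof of Lemma \ref{lem:rotation}}]
We write elements of $\R\times\R\times\R^\beta$ as $(p_1,p_2,p')$. Let $\mathrm O(\beta+1)$ act on this space by fixing $p_1+p_2$ and rotating $(p_1-p_2,2p')$. The action preserves the point $e\coloneqq(1,1,0)$ and the open cone $\mathcal C\coloneqq\{p_1>0,\ p_1p_2>|p'|^2\}$. Consider
\[
W_i\coloneqq(q_i^2,\,|V_i|^2,\,q_iV_i),\qquad i=1,\dots,N,
\]
which satisfy $\sum_iW_i=e$. We claim that the law of $(W_1,\dots,W_N)$ is invariant under simultaneous rotations.

Let $\tilde q_1,\dots,\tilde q_N$ be independent $\chi_\beta$-distributed variables, and let $\tilde V\in\R^{N\times\beta}$ be an independent standard Gaussian matrix. The vectors $\tilde W_i\coloneqq(\tilde q_i^2,|\tilde V_i|^2,\tilde q_i\tilde V_i)$ are independent. For each of them, $(p_1-p_2,2p')$ has length $p_1+p_2$. The ratio $p_1/(p_1+p_2)$ has the law $\mathrm{Beta}(\theta,\theta)$, the direction of $p'$ is uniform, and these two variables and $p_1+p_2$ are independent. So the direction of $(p_1-p_2,2p')$ is uniform on the unit sphere of $\R^{\beta+1}$ and independent of its length. Therefore, the law of $(\tilde W_i)_i$ is rotation invariant.

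Now decompose $\tilde q=sq$ and $\tilde V=qm^\T+tV$ with $s,t>0$ and $m\in\R^\beta$. The pair $(q,V)$ has the law of Subsection \ref{subsec:vector}. The triple $(s,t,m)$ is independent of it and has a positive density. We have $\tilde W_i=\mathcal L_{s,t,m}W_i$ for the linear map
\[
\mathcal L_{s,t,m}(p_1,p_2,p')\coloneqq\big(s^2p_1,\ |m|^2p_1+2t\langle m,p'\rangle+t^2p_2,\ s(p_1m+tp')\big).
\]
The sum $\Sigma\coloneqq\sum_i\tilde W_i=(s^2,|m|^2+t^2,sm)$ defines a homeomorphism $(s,t,m)\mapsto\Sigma$ onto $\mathcal C$, and $\Sigma=e$ corresponds to $\mathcal L_{1,1,0}=\mathrm{id}$. Thus the conditional law $\mathbb P_\Sigma$ of $(\tilde W_i)_i$ given $\Sigma$ has a weakly continuous version on $\mathcal C$, and $\mathbb P_e$ is the law of $(W_i)_i$. A fixed rotation $\mathcal R$ maps $\mathbb P_\Sigma$ to $\mathbb P_{\mathcal R\Sigma}$ for almost every $\Sigma$, and by continuity for every $\Sigma\in\mathcal C$. Taking $\Sigma=e$ proves the claim.

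Finally, for $(p_1,p_2,p')=\sum_iR_{ii}W_i$, we have
\[
M=\begin{pmatrix}p_1&p'_1\\p'_1&p_2\end{pmatrix},\qquad Z=\sum_{k\ge2}(p'_k)^2.
\]
The map $(M,Z)\mapsto(OMO^\T,Z)$ is induced by a rotation in the plane of $(p_1-p_2,2p'_1)$. Hence it preserves the law of $(M,Z)$ as a function of $z$, and the assertion follows from \eqref{cK}.
\end{proof}

\end{document}
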